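\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Quasi-invariance criteria for Kolmogorov diffusions]{Quasi-invariance criteria for generalized Kolmogorov diffusions}
\author{Claude}
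\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the law of $(B_t,\int_0^tF(B_s)\,ds)$ depends on the initial state, where $B$ is a Brownian motion on an abstract Wiener space. Baudoin, Gordina and Melcher proved quasi-invariance when the components of $F$ depend on disjoint sets of coordinates and have partial derivatives between positive constants. We give a necessary and sufficient condition for quasi-invariance. It applies to every $C^1$ map into $\R^r$, and to every perturbation of the identity by a $C^1$ map into the Cameron-Martin space. It is deduced from a Cameron-Martin dichotomy for maps which are only locally Lipschitz in Cameron-Martin directions. We also prove dimension-free Harnack inequalities under an optimal condition on the range of the derivative of $F$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On an infinite-dimensional space there is no Lebesgue measure, and the regularity of a measure is usually expressed through quasi-invariance. The model statement is the Cameron-Martin theorem: a translate of a Gaussian measure is either equivalent to it or singular to it, and a Hilbert subspace decides which. For the heat kernel measure of a degenerate diffusion, a statement of this kind takes the place of the existence and positivity of a density.

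The basic degenerate example is a Brownian motion together with its time integral. It was introduced by Kolmogorov \cite{Kol}, and it motivated H\"ormander's theorem \cite{Hor}. Let $(W,H,\mu)$ be an abstract Wiener space with Brownian motion $B$, and let $F$ map $W$ into a Banach space $V$. The \emph{generalized Kolmogorov diffusion} started at $y=(p,\xi)$ is
\[
Y_t^y=\left(p+B_t,\ \xi+\int_0^tF(p+B_s)\,ds\right).
\]
We write $\nu_t^y$ for its law and $\nu_t=\nu_t^0$. Given a Hilbert space $K\subset V$, we ask whether $\nu_t^{(h,k)}$ is equivalent to $\nu_t$ for all $(h,k)\in H\times K$. The main cases are $V=K=\R^r$ and $(V,K)=(W,H)$.

Baudoin, Gordina and Melcher \cite[Theorems 3.8 and 3.15]{BGM} gave a positive answer under two hypotheses. Each component $F_j$ depends on its own block $I_j$ of coordinates, the blocks being disjoint, and $0<m_j\leqslant\partial_iF_j\leqslant M_j$ for $i\in I_j$. For $V=W$ they also need a summability condition on $(h,k)$. Such a diffusion is a product of independent finite-dimensional ones.

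In this paper we remove these hypotheses and, for a large class of maps, determine exactly when quasi-invariance holds. Let $F:W\to\R^r$ be any $C^1$ map, or let $F(w)=w+G(w)$ with any $C^1$ map $G:W\to H$. No growth or monotonicity is assumed. We prove that quasi-invariance holds at all times \emph{if and only if}, for every nonzero $\ell\in V^*$,
\begin{itemize}
\item the function $\ell\circ F$ is unbounded above, and
\item Brownian motion started at any point of $H$ immediately leaves the level set of $\ell\circ F$ through that point.
\end{itemize}
For real analytic $F$ the criterion says only that the convex hull of $F(W)$ is dense in $V$.

This characterization rests on a general theorem in which $F$ is only locally Lipschitz along $H$. Under a nondegeneracy condition along the Brownian path and a global unboundedness condition, $\nu_t^y$ and $\nu_t^{y'}$ are equivalent if $y'-y\in H\times K$ and singular otherwise. The theorem covers, for instance, all such $F$ which are strongly monotone along $H$, however their coordinates interact. When the hypotheses hold uniformly we obtain Harnack inequalities in the sense of Wang \cite{Wang}, and hence $L^q$ bounds on the densities. We do not have a characterization for all locally Lipschitz $F$, and we do not know the best dependence of the $L^q$ bounds on the ratio $M/m$ of the derivative bounds; see Remark \ref{r.kappa}.

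We now describe the related work. The proofs in \cite{BGM} use $\Gamma$-calculus, as in \cite{BGMar}, and finite-dimensional approximation, as in \cite{DG}. That approach was extended to a family of linear equations in \cite{BGHKM}. We use instead coupling by change of measure, which is due to Arnaudon, Thalmaier and Wang \cite{ATW}. Guillin and Wang \cite{GW} applied it to degenerate equations with linear $F$. For nonlinear $F$ in finite dimensions, Wang and Zhang \cite{WZ} obtained gradient estimates and Qian, Ren and Wang \cite{QRW} obtained a Harnack inequality. These two papers allow more general drifts than we do, but they require a monotonicity condition and control of second derivatives. In finite dimensions and for smooth coefficients, it is classical that nondegeneracy of the Malliavin matrix and controllability give a positive density \cite{BL,HM}; see \cite{GHM} for finite-dimensional projections of stochastic PDEs. Our general theorem is an analogue for the full infinite-dimensional law. Its main ingredient is an exact correction of the second component by infinitely many shifts of Brownian bridges, which are not revealed in chronological order.

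The paper is organized as follows. Section \ref{s.harnack} constructs the couplings and proves the Harnack inequalities, Theorems \ref{t.wang} and \ref{t.sector}. Proposition \ref{p.optimal} shows that the hypothesis of the first is optimal, and Corollary \ref{c.blocks} recovers and sharpens the theorems of \cite{BGM}. In Section \ref{s.qi}, Theorem \ref{t.dich} is the dichotomy and Theorem \ref{t.iff} is the characterization. We end with examples showing the role of the hypotheses.

\section{Wang's Harnack inequality by coupling}\label{s.harnack}

We work directly on $W$, which may have finite or infinite dimension. We first fix the setting and then construct two couplings.

\subsection{Setting and change of measure}

Recall from \cite{Bog} that $H$ is dense in $W$ and that closed balls of $H$ are compact in $W$. Let $H_*$ be the set of $h\in H$ for which $\la\cdot,h\ra$ extends continuously to $W$; the extension is denoted in the same way. Let $V$ be a separable Banach space and $K\neq\{0\}$ a separable Hilbert space continuously embedded in $V$. The norms of $H$ and $K$ are written $|\cdot|$. The restriction of $\ell\in V^*$ to $K$ is identified with an element of $K$, still called $\ell$. These elements are dense in $K$, since they separate points.

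Throughout, $F:W\to V$ is Borel and locally bounded, and
\[
\Delta_hF(w):=F(w+h)-F(w).
\]
If $h\mapsto\Delta_hF(w)$ maps $H$ to $K$ and is G\^ateaux differentiable at $0$, its derivative is $DF(w)\in L(H,K)$. Adjoints are taken between $H$ and $K$.

\begin{assumption}\label{a.lip}
Every point of $W$ has a neighborhood $U$ on which, for some $M<\infty$,
\begin{equation}\label{e.lip}
\Delta_hF(w)\in K\text{ and }|\Delta_hF(w)|\leqslant M|h|\quad\text{whenever }h\in H\text{ and }w,w+h\in U.
\end{equation}
\end{assumption}

Under this assumption, for every compact $C\subset W$ and $R<\infty$ there is $M$ such that
\begin{equation}\label{e.cpt}
|\Delta_hF(w)|\leqslant M|h|\qquad\text{for }w\in C,\ |h|\leqslant R.
\end{equation}
To see this, cover the compact set $C+\{|h|\leqslant R\}$ by finitely many such neighborhoods and subdivide the segment from $w$ to $w+h$. Time integrals of increments of $F$ are then Bochner integrals in $K$.

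Fix $t>0$. Let $\cW_t$ be the space of continuous paths $[0,t]\to W$ starting at $0$, and let $\cH_t$ be its Cameron-Martin space, with $\|\eta\|^2=\int_0^t|\dot\eta_s|^2ds$. We regard $Y_t^y$ as a function on $\cW_t$ and put $P_tf(y)=\int f\,d\nu_t^y$.

Our couplings use the following observation. Let $y=(p,\xi)$, $y'=y+(h,k)$ with $h\in H$, and $x=p+B$. Suppose that $\zeta$ is an $H$-valued path of finite energy with
\begin{equation}\label{e.steer}
\zeta_0=h,\qquad\zeta_t=0,\qquad k+\int_0^t\Delta_{\zeta_s}F(x_s)\,ds=0.
\end{equation}
Then
\begin{equation}\label{e.couple}
Y_t^{y}(B)=Y_t^{y'}(B+\zeta-h).
\end{equation}

\begin{notation}\label{n.slots}
Let $J_1,\dots,J_n\subset[0,t]$ be disjoint closed intervals of length $\tau$, and let $0<\sigma<1$. Cut each $J_i$ into consecutive intervals $J_{i,l}$, $l\geqslant0$, of length $\tau_l=\tau(1-\sigma)\sigma^l$. On each of $J_{1,l},\dots,J_{n,l}$, let $\beta_l$ be $B$ minus its linear interpolation between the endpoints, and let $\beta_l=0$ elsewhere. Put $\beta_{-1}=B-\sum_{l\geqslant0}\beta_l$.

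The $\beta_l$, $l\geqslant-1$, are independent centered Gaussian processes. Their Cameron-Martin spaces $\cH^l$ are orthogonal subspaces of $\cH_t$. For $l\geqslant0$, $\cH^l$ consists of the paths vanishing outside $\bigcup_iJ_{i,l}$. The space $\cH^{-1}$ consists of the paths which are affine on every $J_{i,l}$.
\end{notation}

\begin{lemma}\label{l.girsanov}
Let $\eta$ be a random element of $\cH_t$ with $\|\eta\|^2\leqslant\cE$ for a constant $\cE$. Suppose that either
\begin{enumerate}
\item[(a)] $\eta$ is adapted to the filtration of $B$, or
\item[(b)] $\eta=\sum_{l\geqslant-1}\eta_l$, where $\eta_{-1}\in\cH^{-1}$ is deterministic and, for $l\geqslant0$, $\eta_l\in\cH^l$ is a measurable function of $\beta_{-1},\dots,\beta_{l-1}$.
\end{enumerate}
Then for all bounded Borel $g\geqslant0$ on $\cW_t$ and conjugate exponents $q,\alpha\in(1,\infty)$,
\[
\E\,g(B+\eta)\leqslant e^{(q-1)\cE/2}\left(\E\,g(B)^\alpha\right)^{1/\alpha}.
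\]
\end{lemma}

\begin{proof}
In case (a) let $N=\int_0^t\la\dot\eta_s,dB_s\ra$. In case (b) let $N=\sum_lN_l$, where $N_l$ is the Wiener integral of $\eta_l$ against $\beta_l$. Given the earlier $\beta$'s, $N_l$ is centered Gaussian with variance $\|\eta_l\|^2$. In both cases $R_a=\exp(aN-a^2\|\eta\|^2/2)$ is the limit of an $L^2$-bounded martingale of mean one, for every $a\in\R$.

Under $R_{-1}\PP$ the process $B+\eta$ is a Brownian motion. In case (a) this is Girsanov's theorem. In case (b), the Cameron-Martin theorem, applied conditionally to $\beta_{-1},\beta_0,\dots$ in turn, shows that $(\beta_l+\eta_l)_l$ has the original law of $(\beta_l)_l$. H\"older's inequality now gives
\[
\E\,g(B+\eta)\leqslant\left(\E R_{-1}^{1-q}\right)^{1/q}\left(\E\,g(B)^\alpha\right)^{1/\alpha}.
\]
Finally $R_{-1}^{1-q}=R_{q-1}\,e^{q(q-1)\|\eta\|^2/2}\leqslant R_{q-1}\,e^{q(q-1)\cE/2}$.
\end{proof}

Suppose that \eqref{e.steer} holds almost surely and that $\eta=\zeta-h$ is as in the lemma. By \eqref{e.couple} we obtain the Wang-type Harnack inequality
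\begin{equation}\label{e.wang}
(P_tf(y))^\alpha\leqslant\exp\left(\frac{\alpha\,\cE}{2(\alpha-1)}\right)P_tf^\alpha(y')
\end{equation}
for bounded Borel $f\geqslant0$ and $\alpha>1$. By duality, this is equivalent to $\nu_t^y\ll\nu_t^{y'}$ together with the integrated Harnack inequality
\begin{equation}\label{e.Lq}
\left\|\frac{d\nu_t^y}{d\nu_t^{y'}}\right\|_{L^q(\nu_t^{y'})}\leqslant\exp\left(\frac{q-1}{2}\,\cE\right),\qquad1<q<\infty.
\end{equation}
All our formulas for $\cE$ are even in $(h,k)$. So $y$ and $y'$ may be exchanged, and the two measures are equivalent.

\subsection{Maps which increase in some direction}

\begin{definition}
Nonempty open sets $U_1,\dots,U_n\subset W$ form an \emph{$m$-controlling family}, where $m>0$, if for every unit vector $\lambda\in K$ there are an index $i$ and a unit vector $u\in H$ such that
\begin{equation}\label{e.control}
\la\Delta_{au}F(w),\lambda\ra\geqslant ma\qquad\text{whenever }a>0\text{ and }w,w+au\in U_i.
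\end{equation}
\end{definition}

The direction $u$ need not depend linearly on $\lambda$. The next proposition is the key step for both the quantitative and the qualitative results.

\begin{proposition}\label{p.steer}
Let $U_1,\dots,U_n$ be an $m_0$-controlling family on each member of which \eqref{e.lip} holds with constant $M$, and let $0<m<m_0$. Use Notation \ref{n.slots} with $\sigma=1-m^2/(4M^2)$. Let $x=p+B$, let $r>0$, and let $v$ be a $K$-valued measurable function of $\beta_{-1}$. Then there is $\eta=\sum_{l\geqslant0}\eta_l$ as in Lemma \ref{l.girsanov}(b) such that
\[
\|\eta\|^2\leqslant\frac{3072\,M^4r^2}{m^6\tau^3}
\]
always, and $\int_0^t\Delta_{\eta_s}F(x_s)\,ds=v$ on the event
\begin{equation}\label{e.good}
|v|\leqslant r,\qquad x_s+z\in U_i\ \text{ for all }i,\ s\in J_i,\ z\in H\text{ with }|z|\leqslant\frac{6r}{m\tau}.
\end{equation}
\end{proposition}

\begin{proof}
Note that $m_0\leqslant M$. Choose $(i,u)$ as in \eqref{e.control}, with constant $m_0$, for each term of a dense sequence of unit vectors of $K$. To an arbitrary unit vector $\lambda$ assign the pair $(i(\lambda),u(\lambda))$ of the first term within distance $(m_0-m)/M$ of $\lambda$. This is a Borel choice, and by \eqref{e.lip} it satisfies \eqref{e.control} with constant $m$.

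If $J_{i,l}=[a,b]$, let $\theta_{i,l}(s)=6(s-a)(b-s)/\tau_l^3$ on $[a,b]$, and let $\theta_{i,l}=0$ elsewhere. Then
\[
\int\theta_{i,l}=1,\qquad0\leqslant\theta_{i,l}\leqslant\frac{3}{2\tau_l},\qquad\int\dot\theta_{i,l}^{\,2}=\frac{12}{\tau_l^3}.
\]
Put $v_0=v$. If $0<|v_l|\leqslant r\sigma^{2l}$, set
\[
\eta_l(s)=\frac{m}{M^2}\,|v_l|\,\theta_{i(\lambda),l}(s)\,u(\lambda),\qquad\lambda=\frac{v_l}{|v_l|}.
\]
Otherwise set $\eta_l=0$. Then define
\[
g_l=\int_0^t\Delta_{\eta_l(s)}F(x_s)\,ds,\qquad v_{l+1}=v_l-g_l.
\]
On $J_{i,l}$ we have $x=p+\beta_{-1}+\beta_l$. By induction, $v_l$ and $\eta_l$ are therefore functions of $\beta_{-1},\dots,\beta_{l-1}$. Since $1-\sigma=m^2/(4M^2)$,
\[
\|\eta\|^2\leqslant\sum_{l\geqslant0}\frac{m^2r^2\sigma^{4l}}{M^4}\,\frac{12}{\tau_l^3}=\frac{12\,m^2r^2}{M^4\tau^3(1-\sigma)^4}=\frac{3072\,M^4r^2}{m^6\tau^3},
\]
and
\[
|\eta_l(s)|\leqslant\frac{mr\sigma^{2l}}{M^2}\,\frac{3}{2\tau_l}\leqslant\frac{6r}{m\tau}.
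\]

Suppose that \eqref{e.good} holds and that $|v_l|\leqslant r\sigma^{2l}$. Then \eqref{e.lip} and \eqref{e.control} apply along $J_{i(\lambda),l}$. They give $|g_l|\leqslant(m/M)|v_l|$ and $\la g_l,v_l\ra\geqslant(m/M)^2|v_l|^2$. Hence
\[
|v_{l+1}|^2\leqslant\left(1-\frac{m^2}{M^2}\right)|v_l|^2\leqslant\sigma^4|v_l|^2.
\]
So $|v_l|\leqslant r\sigma^{2l}$ for all $l$, and $\sum_lg_l=v$. The $\eta_l$ are nonzero on disjoint sets of times, so this sum equals $\int_0^t\Delta_{\eta_s}F(x_s)\,ds$.
\end{proof}

\begin{assumption}\label{a.unif}
The bound \eqref{e.lip} holds with $U=W$, and the single set $W$ is an $m$-controlling family.
\end{assumption}

\begin{theorem}[Wang-type Harnack inequality]\label{t.wang}
Under Assumption \ref{a.unif}, let $y\in W\times V$ and $y'=y+(h,k)$ with $(h,k)\in H\times K$. Then \eqref{e.wang} and \eqref{e.Lq} hold for every $t>0$ with
\[
\cE=2^{15}\left(\frac Mm\right)^6\left(\frac{|h|^2}{t}+\frac{|k|^2}{M^2t^3}\right).
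\]
\end{theorem}

\begin{proof}
Take $n=1$, $J_1=[t/2,t]$ and $\gamma_s=(1-2s/t)_+\,h$. Then $\gamma-h\in\cH^{-1}$. The vector $v=-k-\int_0^t\Delta_{\gamma_s}F(x_s)\,ds$ is a function of $\beta_{-1}$, and $|v|\leqslant r:=|k|+Mt|h|/4$. Apply Proposition \ref{p.steer} with any $m'<m$ in place of $m$. The event \eqref{e.good} is certain, so $\zeta=\gamma+\eta$ satisfies \eqref{e.steer}. Moreover
\[
\|\zeta-h\|^2\leqslant\frac{2|h|^2}{t}+\frac{24576\,M^4r^2}{m'^{\,6}t^3}.
\]
Since $r^2\leqslant\frac{17}{16}(|k|^2+M^2t^2|h|^2)$, this is at most $\cE$ when $m'$ is close to $m$.
\end{proof}

We next show that Assumption \ref{a.unif} is optimal among conditions on the range of $DF$. The condition which appears is a uniform version of the one in Clarke's inverse function theorem \cite{Cla}.

When $\dim H=\infty$, fix an orthonormal sequence $e_j\in H_*$ and let
\begin{equation}\label{e.clock}
T(w)=\limsup_{n\to\infty}\frac1n\sum_{j\leqslant n}\la w,e_j\ra^2,
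\end{equation}
with $T(w)=0$ if this is infinite. Then $T(w+h)=T(w)$ for $h\in H$. By the law of large numbers and Fubini's theorem, almost surely $T(B_s)=s$ for almost every $s$.

\begin{proposition}\label{p.optimal}
Suppose that $\dim H=\infty$. Let $\mathcal A$ be a nonempty set of bounded operators $W\to V$ whose restrictions to $H$ form a bounded subset of $L(H,K)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $m:=\inf\{|A^*\lambda|:A\in\operatorname{conv}\mathcal A,\ |\lambda|=1\}>0$.
\item[(b)] The densities $d\nu_1^{(0,k)}/d\nu_1$ exist and are bounded in $L^2(\nu_1)$, uniformly over $|k|\leqslant1$ and over all $F$ with $DF(w)\in\mathcal A$ for every $w$.
\end{enumerate}
If (a) holds, every such $F$ satisfies Assumption \ref{a.unif}.
\end{proposition}

\begin{proof}
Assume (a), and let $\lambda$ be a unit vector. Let $u$ be the direction of the point of least norm in the closed convex hull of $\{A^*\lambda:A\in\mathcal A\}$. Then $\la Au,\lambda\ra\geqslant m$ for all $A\in\mathcal A$. The mean value theorem gives Assumption \ref{a.unif}, and Theorem \ref{t.wang} gives (b).

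Assume (b) with bound $C$, and let $A=\sum_ip_iA_i$ be a finite convex combination of elements of $\mathcal A$. Let $\iota$ be a $1$-periodic step function which equals $i$ on a proportion $p_i$ of each period. The maps $F_n(w)=A_{\iota(nT(w))}w$ are admissible in (b). Almost surely,
\[
\int_0^1F_n(B_s)\,ds\longrightarrow\Xi:=\int_0^1AB_s\,ds.
\]
Hence $\E f(\Xi+k)\leqslant C(\E f(\Xi)^2)^{1/2}$ for bounded continuous $f$ and $|k|\leqslant1$. Let $\ell\in V^*$ with $|\ell|=1$, and take $k=\ell$. The variable $\ell(\Xi)$ is Gaussian with variance $|A^*\ell|^2/3$, and the shift moves its mean by $1$. Therefore $\exp(3/(2|A^*\ell|^2))\leqslant C$. Such $\ell$ are dense in the unit sphere of $K$, so (a) follows.
\end{proof}

\subsection{Constants which are exact in the Gaussian case}

Better constants are available when the increments of $F$ stay close to those of a linear map.

\begin{assumption}\label{a.sector}
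There are $0<m\leqslant M$ and $\Pi\in L(H,K)$ with $\Pi\Pi^*=I_K$ such that, for all $w\in W$ and $h\in H$, we have $\Delta_hF(w)\in K$ and
\[
\left|\Delta_hF(w)-\frac{M+m}{2}\,\Pi h\right|\leqslant\frac{M-m}{2}\,|h|.
\]
\end{assumption}

For example, this holds with $\Pi=I$ if $K=H$ and $DF(w)$ is self-adjoint with spectrum in $[m,M]$ for all $w$.

\begin{theorem}[Wang-type Harnack inequality]\label{t.sector}
Under Assumption \ref{a.sector}, let $y\in W\times V$ and $y'=y+(h,k)$ with $(h,k)\in H\times K$. Then \eqref{e.wang} and \eqref{e.Lq} hold for every $t>0$ with
\[
\cE=\frac Mm\left(\frac{|h|^2}{t}+\frac{12}{m^2t^3}\left|k+\frac{mt}{2}\,\Pi h\right|^2\right).
\]
For $F(w)=w$ and $m=M=1$, \eqref{e.Lq} is an equality for every $q$.
\end{theorem}

\begin{proof}
Dividing the second component by $m$, we may assume that $m=1$ and $M=\kappa$. For $s<t$ and $(u,v)\in H\times K$ write
\[
\tau=t-s,\quad z=v+\frac\tau2\Pi u,\quad a=\frac u\tau,\quad b=\frac6{\tau^2}\Pi^*z,\quad Q=\frac{|u|^2}{\tau}+\frac{12|z|^2}{\tau^3}.
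\]
The form $Q$ corresponds to the control distance of \cite[Lemma 2.4]{BGM}. Solve, path by path,
\[
\dot u=-\kappa(a+b),\qquad\dot v=\Delta_uF(x_s),\qquad(u_0,v_0)=(h,k).
\]
The right side is Lipschitz in $(u,v)$, uniformly on compact subintervals of $[0,t)$. Picard iteration thus gives an adapted solution on $[0,t)$. By assumption, $\dot v-\frac12\Pi u=\frac\kappa2\Pi u+e$ with $|e|\leqslant\frac{\kappa-1}2|u|$. Since $\Pi^*$ is an isometry, for almost every $s$,
\begin{align*}
\dot Q&=|a|^2+|b|^2+2\la a+b,\dot u\ra+\frac{24}{\tau^3}\left\la z,\dot v-\tfrac12\Pi u\right\ra\\
&\leqslant|a|^2+|b|^2+2\la a+b,\dot u\ra+2\kappa\la a,b\ra+2(\kappa-1)|a||b|\\
&\leqslant\kappa|a+b|^2+2\la a+b,\dot u\ra=-|\dot u|^2/\kappa.
\end{align*}
Thus $\int_0^t|\dot u|^2ds\leqslant\kappa Q_0=\cE$. Also $Q\leqslant Q_0$, which forces $u_s\to0$ and $v_s\to0$ as $s\uparrow t$. So $\zeta=u$ satisfies \eqref{e.steer}, and Lemma \ref{l.girsanov}(a) applies.

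If $F(w)=w$, then $\nu_t^{y'}$ is the translate of the Gaussian measure $\nu_t^y$ by $(h,k+th)$. The squared Cameron-Martin norm of this vector is $\cE$, so the Cameron-Martin formula gives equality.
\end{proof}

The setting of \cite{BGM} is the following special case. The blocks there are automatically finite, because $\nabla F_j\in H$.

\begin{corollary}\label{c.blocks}
Let $(e_i)\subset H_*$ be an orthonormal basis of $H$, and let $(\ell_j)\subset V^*$ be a countable family separating the points of $V$. Suppose that
\[
\ell_j(F(w))=\phi_j\big((\la w,e_i\ra)_{i\in I_j}\big),
\]
where the $I_j$ are disjoint, nonempty and finite, and $\phi_j$ is differentiable with $0<m_j\leqslant\partial_i\phi_j\leqslant M_j$. Let $h\in H$, $h_i=\la h,e_i\ra$ and $k\in V$. Then \eqref{e.wang} and \eqref{e.Lq} hold with
\[
\cE=\sum_{i\notin\bigcup_jI_j}\frac{h_i^2}{t}+\sum_j\frac{M_j}{m_j}\Bigg(\sum_{i\in I_j}\frac{h_i^2}{t}+\frac{12}{m_j^2t^3\,\#I_j}\bigg(\ell_j(k)+\frac{m_jt}2\sum_{i\in I_j}h_i\bigg)^2\Bigg)
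\]
whenever this is finite.
\end{corollary}

\begin{proof}
Let $d=\#I_j$. The function $\phi_j$ satisfies Assumption \ref{a.sector} on $\R^{I_j}$ with $\Pi h=d^{-1/2}\sum_ih_i$, $m=m_j\sqrt d$ and $M=M_j\sqrt d$. Define the $I_j$-coordinates of $\zeta$ by the preceding proof, and put $\la\zeta_s,e_i\ra=(1-s/t)h_i$ for the remaining $i$. Then $\zeta$ is adapted and has energy at most $\cE$. The last identity in \eqref{e.steer} holds after applying any $\ell_j$, and hence it holds in $V$.
\end{proof}

\begin{remark}
The bounds of \cite[Theorems 3.8 and 3.15]{BGM} lack the factor $1/\#I_j$. With this factor, the Cauchy-Schwarz inequality shows that every $h\in H$ is admissible as soon as $\sup_jM_j/m_j<\infty$. Those bounds are also printed with $(1+q)/4$ in place of our $(q-1)/2$. For $q>3$ this conflicts with the equality in Theorem \ref{t.sector}. The value $(1+q)/4$ corresponds to a generator with the Laplacian in place of half the Laplacian, and should read $(1+q)/2$. Their quasi-invariance statements are not affected.
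\end{remark}

\begin{remark}\label{r.kappa}
The factor $\kappa=M/m$ in Theorem \ref{t.sector} cannot be replaced by $o(\kappa^{2/3})$. Let $\varepsilon=\kappa^{-2/3}$, let $\rho=\kappa$ on $[0,\varepsilon]$ and $\rho=1$ afterwards, and put $F(w)=\rho(T(w))w$. For a unit vector $h\in H_*$, the Gaussian variable
\[
\int_0^1\left(1-\frac1{\kappa\varepsilon}\int_0^s\rho\right)d\la B_s,h\ra
\]
is a linear function of $Y_1^0$. Its variance is at most $\frac23\kappa^{-2/3}$. The mean of this linear function moves by $1$ when the initial state moves by $(h,0)$. So \eqref{e.Lq} requires $\cE\geqslant\frac32\kappa^{2/3}$, while the theorem gives $\cE=4\kappa$. We do not know the correct power.
\end{remark}

\section{Quasi-invariance results}\label{s.qi}

We now drop all uniform bounds. Proposition \ref{p.steer} will be used only to remove a small error, after a first shift has done most of the work.

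\subsection{A Cameron-Martin dichotomy}

\begin{assumption}\label{a.global}
For every $w\in W$ and every nonzero $\lambda\in K$,
\[
\sup_{h\in H}\la\Delta_hF(w),\lambda\ra=\infty.
\]
\end{assumption}

\begin{definition}
A continuous path $x:[0,t]\to W$ is \emph{nondegenerate} if, for some $m>0$, it meets every member of some $m$-controlling family.
\end{definition}

Nondegenerate paths form an open set for the uniform norm.

\begin{theorem}\label{t.dich}
Suppose that Assumption \ref{a.lip} holds. Let $t>0$, and let $y=(p,\xi)$ and $y'=y+(h,k)$ be points of $W\times V$.
\begin{enumerate}
\item If $(h,k)\notin H\times K$, then $\nu_t^y$ and $\nu_t^{y'}$ are mutually singular.
\item Let $(h,k)\in H\times K$. If Assumption \ref{a.global} holds and $p+B$ is almost surely nondegenerate on $[0,t]$, then $\nu_t^y\ll\nu_t^{y'}$. If $p+h+B$ is also almost surely nondegenerate on $[0,t]$, the two measures are equivalent.
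\end{enumerate}
\end{theorem}

The first shift is supplied by the following lemma. Its proof is the usual convexification argument of control theory.

\begin{lemma}\label{l.dense}
Suppose that Assumptions \ref{a.lip} and \ref{a.global} hold. For every continuous path $x$ and every nonempty open interval $O\subset(0,t)$, the vectors
\[
S(\gamma)=\int_O\Delta_{\gamma_s}F(x_s)\,ds,\qquad\gamma\in C_c^1(O;H),
\]
are dense in $K$.
\end{lemma}

\begin{proof}
A Borel map $\gamma:O\to H$ with finite range is an almost everywhere limit of uniformly bounded maps in $C_c^1(O;H)$. By \eqref{e.cpt}, it suffices to show that the closure $\mathcal R$ of the vectors $S(\gamma)$, with $\gamma$ of finite range, is $K$.

Given two such maps $\gamma$ and $\gamma'$, cut $O$ into $2n$ equal pieces and use $\gamma$ and $\gamma'$ alternately. As $n\to\infty$ the resulting integrals converge in norm to $\frac12(S(\gamma)+S(\gamma'))$. Indeed, this is clear for step function integrands, and these are dense in $L^1(O;K)$. Thus $\mathcal R$ is convex.

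If $\mathcal R\neq K$, then $\la\cdot,\lambda\ra$ is bounded above on $\mathcal R$ for some $\lambda\neq0$. Let $h_1=0,h_2,\dots$ be dense in $H$. Choosing the best of $h_1,\dots,h_n$ at each time, we see that
\[
\int_O\max_{j\leqslant n}\la\Delta_{h_j}F(x_s),\lambda\ra\,ds
\]
is bounded in $n$. The integrand is nonnegative and increases to $\infty$ by Assumption \ref{a.global}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dich}]
We begin with (2). Let $x^0$ be a nondegenerate path, with an $m_0$-controlling family $U_1,\dots,U_n$, and put $m=m_0/2$. Shrinking the $U_i$, we may assume that \eqref{e.lip} holds on all of them with one constant $M$. Choose disjoint closed intervals $J_i\subset(0,t)$, of a common length $\tau>0$, with $x^0(J_i)\subset U_i$. By compactness there are $r>0$ and a neighborhood $\mathcal N$ of $x^0$ in which every path satisfies the second condition of \eqref{e.good}. Countably many such neighborhoods cover the nondegenerate paths.

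Let $x=p+B$, and let $Z$ be a $\nu_t^{y'}$-null Borel set. It suffices to show, for each of these neighborhoods, that
\begin{equation}\label{e.null}
\PP(Y_t^y\in Z,\ x\in\mathcal N)=0.
\end{equation}
Consider the finite-energy paths $\gamma$ in $H$ with $\gamma_0=h$, $\gamma_t=0$ and $\gamma=0$ on $\bigcup_iJ_i$. Let $\Gamma$ be a countable set of them which is dense for the uniform norm of $H$. Put
\[
v^\gamma=-k-\int_0^t\Delta_{\gamma_s}F(x_s)\,ds.
\]
This is a function of $\beta_{-1}$, and by \eqref{e.cpt} it is continuous in $\gamma$.

Take one admissible $\gamma$ which vanishes on an open interval $O$ disjoint from the $J_i$. By Lemma \ref{l.dense}, adding an element of $C_c^1(O;H)$ to it makes $|v^\gamma|$ as small as we wish. Hence the events
\[
E_\gamma=\{x\in\mathcal N,\ |v^\gamma|\leqslant r\},\qquad\gamma\in\Gamma,
\]
cover $\{x\in\mathcal N\}$.

Fix $\gamma\in\Gamma$, and let $\eta^\gamma$ be given by Proposition \ref{p.steer} for $v=v^\gamma$. Since $\gamma$ vanishes on $\bigcup_iJ_i$ and $\eta^\gamma$ vanishes outside it, $\zeta=\gamma+\eta^\gamma$ satisfies \eqref{e.steer} on $E_\gamma$. Moreover $\gamma-h\in\cH^{-1}$, so Lemma \ref{l.girsanov}(b) applies to $\zeta-h$. By \eqref{e.couple},
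\[
\PP(Y_t^y\in Z,\ E_\gamma)\leqslant\PP\big(Y_t^{y'}(B+\zeta-h)\in Z\big)=0.
\]
Summing over $\Gamma$ gives \eqref{e.null}. The last assertion of (2) follows by symmetry.

We turn to (1). If $h\notin H$, the first marginals are singular by the Cameron-Martin theorem. So let $h\in H$ and $k\notin K$. Closed balls of $K$ are weakly compact, hence closed in $V$. The Hahn-Banach theorem therefore gives $\ell_n\in V^*$ with $|\ell_n|\leqslant1$ and $\ell_n(k)\to\infty$. Let $X_n$ be $\ell_n$ applied to the second component of $Y_t^y$, and let $c_n$ be a median of $X_n$.

Fix a compact set $\mathcal C\subset\cW_t$ of probability at least $3/4$. By \eqref{e.cpt}, for each $R$ there is $L_R$ such that
\[
|X_n(\omega+\eta)-X_n(\omega)|\leqslant L_R\qquad\text{for all }n,\ \omega\in\mathcal C,\ \|\eta\|\leqslant R.
\]
Let $\Phi$ be the standard normal distribution function. Borell's inequality \cite{Bor} states that adding the $\cH_t$-ball of radius $R$ to a Borel set of probability at least $\Phi(a)$ gives a set of inner probability at least $\Phi(a+R)$. We apply it to $\mathcal C\cap\{X_n\leqslant c_n\}$ and $\mathcal C\cap\{X_n\geqslant c_n\}$, and obtain
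\[
\PP(|X_n-c_n|>L_R)\leqslant2-2\Phi\big(\Phi^{-1}(1/4)+R\big).
\]
So $(X_n-c_n)$ is tight. The corresponding variable for $y'$ is
\[
X_n+\ell_n(k)+\ell_n\left(\int_0^t\Delta_hF(p+B_s)\,ds\right),
\]
and the integral lies in $K$. Thus the sets $\{(w,v):\ell_n(v)\leqslant c_n+\ell_n(k)/2\}$ have $\nu_t^y$-measure tending to $1$ and $\nu_t^{y'}$-measure tending to $0$. This proves singularity.
\end{proof}

\begin{corollary}\label{c.monotone}
Let $(V,K)=(W,H)$, and suppose that Assumption \ref{a.lip} holds. Suppose also that $\la\Delta_hF(w),h\ra\geqslant m|h|^2$ for some $m>0$ and all $w,h$. Then, for every $t>0$, $\nu_t^y$ and $\nu_t^{y'}$ are equivalent if $y'-y\in H\times H$ and singular otherwise.
\end{corollary}

\begin{proof}
Taking $u=\lambda$ shows that $W$ is an $m$-controlling family. This gives Assumption \ref{a.global} and the nondegeneracy of all paths.
\end{proof}

When $DF$ is continuous, nondegeneracy follows from a familiar condition.

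\begin{lemma}\label{l.gram}
Suppose that $DF:W\to L(H,K)$ is norm continuous. A path $x$ is nondegenerate if there are times $s_1,\dots,s_n$ and $m>0$ with
\begin{equation}\label{e.gram}
\max_i|DF(x_{s_i})^*\lambda|\geqslant2m|\lambda|\qquad\text{for all }\lambda\in K.
\end{equation}
This is the case whenever $\int_0^tDF(x_s)DF(x_s)^*ds$ is invertible.
\end{lemma}

\begin{proof}
Let $U_i$ be a ball around $x_{s_i}$ on which $\|DF-DF(x_{s_i})\|\leqslant m$. Given a unit vector $\lambda$, let $i$ attain the maximum in \eqref{e.gram}, and let $u$ be the direction of $DF(x_{s_i})^*\lambda$. Then $\la DF(w)u,\lambda\ra\geqslant m$ on $U_i$, which gives \eqref{e.control}. If the integral is invertible, so is one of its Riemann sums, and \eqref{e.gram} follows.
\end{proof}

The integral in the lemma is invertible whenever the derivative of $Y_t^y$ along $\cH_t$ is onto $H\times K$. So for continuous $DF$, Assumption \ref{a.global} and almost sure invertibility of the Malliavin covariance imply quasi-invariance.

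\subsection{Semilinear Kolmogorov diffusions}

We now come to the characterization.

\begin{assumption}\label{a.semi}
$F=A+G$, where $A:W\to V$ is bounded and linear with $A(H)\subset K$, and $G:W\to K$ is continuously Fr\'echet differentiable.
\end{assumption}

By the closed graph theorem $A$ restricts to an element of $L(H,K)$. Hence Assumption \ref{a.lip} holds and $DF$ is norm continuous. Let $\Lambda=\{\lambda\in K:A^*\lambda\in H_*\}$. For $\lambda\in\Lambda$, the component of $F$ along $\lambda$ is the $C^1$ function
\[
f_\lambda(w)=\la w,A^*\lambda\ra+\la G(w),\lambda\ra,\qquad w\in W.
\]

\begin{theorem}\label{t.iff}
Under Assumption \ref{a.semi}, $\nu_t^{(h,k)}$ is equivalent to $\nu_t$ for all $t>0$ and all $(h,k)\in H\times K$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(Q1)] $A(H)$ has finite codimension in $K$.
\item[(Q2)] For every nonzero $\lambda\in\Lambda$, $\sup_Wf_\lambda=\infty$.
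\item[(Q3)] For every nonzero $\lambda\in\Lambda$, every $h\in H$ and every $t>0$,
\[
\PP\big(f_\lambda(h+B_s)=f_\lambda(h)\text{ for all }s\leqslant t\big)=0.
\]
\end{enumerate}
In any case, $\nu_t^{(h,k)}$ is singular to $\nu_t$ when $(h,k)\notin H\times K$.
\end{theorem}

We need to know that a $C^1$ function is constant along a Brownian path on which its derivative vanishes. It\^o's formula is not available at this regularity. We use a discrete form of the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{l.critical}
Let $f\in C^1(W)$ and $p\in W$. Suppose that, almost surely, $f'(p+B_s)=0$ on some initial interval of times. Then, almost surely, $f(p+B_s)$ is constant on some initial interval.
\end{lemma}

\begin{proof}
We may take $p=0$. Choose an open ball $U$ around $0$ on which $f$ is Lipschitz, and replace $f$ by a Lipschitz extension of $f|_U$ to $W$. Fix $0<a<b$ and a compact set $C\subset U\cap\{f'=0\}$. By continuity of paths and inner regularity of Wiener measure, it suffices to prove that $f(B_a)=f(B_b)$ almost surely on
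\[
E=\{B_s\in C\text{ for all }s\in[a,b]\}.
\]
Let $\epsilon(\rho)$ be the supremum of the Lipschitz constants of $f$ on balls of radius $\rho$ centered in $C$. This function is bounded, and it tends to $0$ with $\rho$.

Put $\delta=(b-a)/n$, $s_j=a+j\delta$, $X_j=B_{s_j}$ and $c_j=1-\delta/s_j$. Let $Z$ have law $\mu$. Given $X_0,\dots,X_j$ with $X_j=w$, the variable $X_{j+1}$ has the law of $w^+=w+\sqrt\delta Z$. Given $X_j,\dots,X_n$ with $X_j=w$, the variable $X_{j-1}$ has the law of $w_j^-=c_jw+\sqrt{c_j\delta}\,Z$. Define
\[
g(w)=\E f(w^+)-f(w),\qquad g_j(w)=\E f(w_j^-)-f(w).
\]

For $w\in C$, the points $w^+$ and $w_j^-$ lie within $c\sqrt\delta(1+\|Z\|_W)$ of $w$, and within $c\delta(1+\|Z\|_W)$ of each other. Here $c$ depends only on $a$, $b$ and $C$. Using $\epsilon$ and dominated convergence, we find that
\begin{gather*}
\E|f(w^+)-f(w)|^2+\E|f(w_j^-)-f(w)|^2=o(\delta),\\
g(w)-g_j(w)=o(\delta),
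\end{gather*}
uniformly in $w\in C$ and $j$. Consider the sums
\begin{align*}
S_n&=\sum_{j=0}^{n-1}1_C(X_j)\big(f(X_{j+1})-f(X_j)-g(X_j)\big),\\
\widehat S_n&=\sum_{j=1}^{n}1_C(X_j)\big(f(X_{j-1})-f(X_j)-g_j(X_j)\big).
\end{align*}
They consist of forward and backward martingale differences, respectively, with second moments $o(\delta)$. So both tend to $0$ in $L^2$. On $E$,
\[
2\big(f(B_b)-f(B_a)\big)=S_n-\widehat S_n+g(X_0)-g_n(X_n)+\sum_{j=1}^{n-1}(g-g_j)(X_j).
\]
The right side tends to $0$ in probability on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.iff}]
The last assertion is Theorem \ref{t.dich}(1).

\emph{Sufficiency.} We check the hypotheses of Theorem \ref{t.dich}(2), starting with Assumption \ref{a.global}. Let $\lambda\neq0$ and $w\in W$. If $\lambda\in\Lambda$, then
\[
\la\Delta_hF(w),\lambda\ra=f_\lambda(w+h)-f_\lambda(w).
\]
This is unbounded above by (Q2), because $w+H$ is dense. If $\lambda\notin\Lambda$, then $\la h,A^*\lambda\ra$ is unbounded above on $\{h\in H:\|h\|_W<\rho\}$ for every $\rho>0$. For small $\rho$, $G(w+h)$ is bounded on this set, and the conclusion is the same.

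Next fix $h\in H$ and let $x=h+B$. We show that $x$ is almost surely nondegenerate on $[0,t]$. The use of the zero-one law below follows Bismut's approach to H\"ormander's theorem \cite{Bis}.

The operator $DF(h)$ is a compact perturbation of $A|_H$, since the inclusion $H\subset W$ is compact. By (Q1), its range is closed and has finite codimension. Thus $N_0=\ker DF(h)^*$ is finite-dimensional, and $DF(h)^*$ is bounded below on $N_0^\perp$. If $\lambda\in N_0$, then $\la u,A^*\lambda\ra=-\la G'(h)u,\lambda\ra$ is $W$-continuous in $u$. So $N_0\subset\Lambda$. Put
\[
N_s=\bigcap_{0\leqslant s'\leqslant s}\ker DF(x_{s'})^*\subset N_0,\qquad N_{0+}=\bigcup_{s>0}N_s.
\]
The orthogonal projection of $N_0$ onto $N_{0+}$ is measurable with respect to the germ $\sigma$-field of $B$ at $0$. By Blumenthal's law, $N_{0+}$ is almost surely equal to a deterministic subspace.

Suppose that this subspace contains some $\lambda\neq0$. Then, almost surely on some initial interval, $f_\lambda'(x_s)$ vanishes on $H$, and hence on $W$. By Lemma \ref{l.critical}, $f_\lambda(x_s)$ is almost surely constant on some initial interval. This contradicts (Q3). Therefore $N_t=\{0\}$ almost surely.

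Since $\dim N_0<\infty$, there are then finitely many times $s_1=0,s_2,\dots,s_n$ in $[0,t]$ for which the kernels of the $DF(x_{s_i})^*$ intersect trivially. These times satisfy \eqref{e.gram} for some $m>0$. Otherwise there would be unit vectors $\lambda_j$ with $DF(x_{s_i})^*\lambda_j\to0$ for every $i$. Taking $i=1$ shows that their distance to $N_0$ tends to $0$. A subsequence would converge to a unit vector in all the kernels, which is impossible. Lemma \ref{l.gram} and Theorem \ref{t.dich}(2) now give the equivalence.

\emph{Necessity.} Assume quasi-invariance. For $(h,k)\in H\times K$, the second component of $Y_t^{(h,k)}$ is
\[
\Xi^{h,k}=A\int_0^tB_s\,ds+\left(k+tAh+\int_0^tG(h+B_s)\,ds\right).
\]
The bracket lies in $K$. For $\ell\in V^*$, the value of $\ell$ on the first term is centered Gaussian with variance $t^3|A^*\ell|^2/3$.

Suppose that (Q1) fails. Then $AA^*$ is not Fredholm on $K$, so Weyl's criterion gives an orthonormal sequence $\lambda_n$ with $A^*\lambda_n\to0$. Choose $\ell_n\in V^*$ with $|\ell_n-\lambda_n|\to0$. Then $\ell_n\to0$ weakly in $K$ and $A^*\ell_n\to0$, so $\ell_n(\Xi^{0,0})\to0$ in probability. After passing to a subsequence and relabeling, $2^n\ell_n(\Xi^{0,0})\to0$ almost surely. Since $|\ell_n|\to1$, the uniform boundedness principle gives $k\in K$ for which $2^n\ell_n(k)$ is unbounded. The set $\{(w,v):2^n\ell_n(v)\to0\}$ then has full measure for $\nu_t$ and is null for $\nu_t^{(0,k)}$. This is a contradiction.

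Now let $0\neq\lambda\in\Lambda$. Choose $\ell_n\in V^*$ with $|\ell_n-\lambda|\leqslant2^{-n}$, and define the Borel function $\widetilde\lambda=\limsup_n\ell_n$ on $V$. By the variance formula above and the Borel-Cantelli lemma,
\[
\widetilde\lambda(\Xi^{h,k})=\la k,\lambda\ra+\int_0^tf_\lambda(h+B_s)\,ds\qquad\text{almost surely.}
\]
For fixed $t$, the laws of all these real variables are equivalent. If $f_\lambda\leqslant c$, then $\widetilde\lambda(\Xi^{0,0})\leqslant ct$ almost surely, while this fails for $\widetilde\lambda(\Xi^{0,a\lambda})$ with $a$ large. This proves (Q2). If (Q3) fails for some $h$ and $t$, then $\widetilde\lambda(\Xi^{h,a\lambda})$ has an atom at $a|\lambda|^2+tf_\lambda(h)$, for every $a\in\R$. The law of $\widetilde\lambda(\Xi^{0,0})$ would then have uncountably many atoms. This proves (Q3).
\end{proof}

In the two settings considered in \cite{BGM}, the theorem takes the form announced in the introduction.

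\begin{corollary}\label{c.iff}
Suppose that either $V=K=\R^r$ and $F\in C^1(W;\R^r)$, or $(V,K)=(W,H)$ and $F(w)=w+G(w)$ with $G\in C^1(W;H)$. Then $\nu_t^{(h,k)}$ is equivalent to $\nu_t$ for all $t>0$ and $(h,k)\in H\times K$ if and only if both of the following hold.
\begin{enumerate}
\item The convex hull of $F(W)$ is dense in $V$.
\item For every nonzero $\ell\in V^*$ and every $h\in H$, almost surely $\ell(F(h+B_s))$ is not constant on any initial interval of times.
\end{enumerate}
If $F$ is real analytic, condition (1) alone is necessary and sufficient.
\end{corollary}

\begin{proof}
Take $A=0$ in the first case and $A=I$ in the second. Then (Q1) holds, $\Lambda=V^*$, and $f_\ell=\ell\circ F$. By the Hahn-Banach theorem (Q2) is equivalent to (1), and (Q3) is (2).

Suppose that $F$ is analytic and (1) holds, so that $f=\ell\circ F$ is not constant. Fix a countable dense subset of $H$. For each $w$, some $u$ in this subset makes $a\mapsto f(w+au)$ nonconstant. The points of a level set of $f$ for which a given $u$ works meet each line parallel to $u$ in a countable set. They therefore form a null set for the law of $h+B_t$. Hence all level sets of $f$ are null, and (2) follows.
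\end{proof}

\subsection{Examples}

\begin{example}
On $W=\R$, Corollary \ref{c.iff} gives quasi-invariance for $F(x)=x\sin x$, whose derivative is unbounded and changes sign infinitely often. It also gives it for $F(x)=(x^3,x^5)$, where the target has larger dimension than $W$. Quasi-invariance fails for $F(x)=(x,x^2)$.
\end{example}

In the remaining examples $H=K=\ell^2$, and $V=W$ is the space of sequences with $\|w\|_W^2=\sum_ja_j^2w_j^2<\infty$, where $a\in\ell^2$ is a positive sequence.

\begin{example}
Let $a_j=1/j$ and $c\geqslant0$, and put
\[
F(w)_j=w_j+\tfrac12\sin w_{j+1}+c\,j^{-2}w_j^3.
\]
The coordinates form an infinite interacting chain, and $F-I$ does not take values in $H$. For $c=0$, Theorem \ref{t.sector} applies with $m=1/2$ and $M=3/2$. For $c>0$ there is no global Lipschitz bound. However, $j^{-2}w_j^2\leqslant\|w\|_W^2$, so Assumption \ref{a.lip} holds and Corollary \ref{c.monotone} applies.
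\end{example}

\begin{example}
Nondegeneracy in Theorem \ref{t.dich} cannot be replaced by invertibility of $DF$ at every point. Let $r_j$ be the $j$th Rademacher function, extended periodically, and put
\[
F(w)_j=r_j(T(w))\,w_j,
\]
with $T$ as in \eqref{e.clock}. Every $DF(w)$ is an orthogonal operator, and Assumptions \ref{a.lip} and \ref{a.global} hold. The variable $\Xi_j=\int_0^1r_j(s)B_s^j\,ds$ has variance at most $4^{-j}$, so $j\,\Xi_j\to0$ almost surely. Hence $\nu_1^{(0,k)}$ is singular to $\nu_1$ for $k=(1/j)_j\in H$.
\end{example}

\begin{example}
Assumption \ref{a.lip} cannot be dropped from Corollary \ref{c.monotone}, even for continuous diagonal maps. Let $\psi$ be a smooth, bounded, nondecreasing function which vanishes exactly on $(-\infty,0]$. For a real Brownian motion $b$ we have $\int_0^1\psi(b_s)\,ds>0$ almost surely. So there are $L_j\geqslant1$ with
\[
\PP\left(\int_0^1\big(b_s+L_j\psi(b_s)\big)\,ds\leqslant0\right)\leqslant2^{-j}.
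\]
Let $a_j=1/(jL_j)$ and $F(w)_j=w_j+L_j\psi(w_j)$. Then $F:W\to W$ is continuous, and $\partial_jF_j\geqslant1$ for all $j$. Under $\nu_1$, only finitely many coordinates of the second component are nonpositive.

Now start from $(h,0)$, where $h=(-1/j)_j\in H$. The $j$th Brownian coordinate stays negative on $[0,1]$ with probability at least $c/j$, for some $c>0$, and these events are independent. So under $\nu_1^{(h,0)}$ infinitely many coordinates of the second component are nonpositive. The two measures are therefore singular.
\end{example}

\end{document}
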